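\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Exact relaxations and algebraic degree]{Exact relaxations of size polynomial in the algebraic degree for polynomial optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimization of a real polynomial in $n$ variables under $m$ polynomial inequalities, all of degree at most $d$. Abril Bucero and Mourrain showed that relaxations built on the Karush--Kuhn--Tucker (KKT) ideal become exact at some order and then yield the ideal of the KKT minimizers. We prove that, after an explicit one-parameter deformation of the Jacobian equations, the order $(d-2)n+d\min(m+1,n)$ in the original variables suffices for every problem. The size of the semidefinite program is polynomial in the number of complex critical points of a generic problem. In particular, every quadratic problem with a fixed number of constraints has an exact semidefinite relaxation of polynomial size, whose order is bounded independently of the dimension. We assume neither regularity, compactness nor attainment of the infimum, and we use no products of inequalities. The optimal linear forms come from measures on the true minimizers, and their kernels give the vanishing ideal of these points. The size needed for this, in each degree, is explicit when the minimizer set is finite or smooth.
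\end{abstract}

\maketitle

\section{Introduction}

Let $f,g_1,\dots,g_m\in\R[x]=\R[x_1,\dots,x_n]$ have degree at most $d$, where $n,m\ge1$ and $d\ge2$. We want to compute
\begin{equation}\label{problem}
f^*=\inf_{x\in S}f(x),\qquad S=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\}.
\end{equation}
An equation counts as two inequalities, and $f^*$ may be $\pm\infty$. We also want the vanishing ideal $I_{min}$ of the possibly empty set $S_{min}=\{x\in S\mid f(x)=f^*\}$.

The moment and sum of squares relaxations of Lasserre \cite{Las} and Parrilo \cite{Par} approximate $f^*$ by semidefinite programs (SDP). Adding optimality conditions can make them exact. This was shown for the gradient equations in \cite{NDS}, for the KKT equations in \cite{DNP}, and for the Jacobian minors of regular constraints in \cite{Nie}. Abril Bucero and Mourrain \cite[Theorems 5.10 and 6.3]{AM} unified these results. At a large enough order, their preordering relaxation computes the minimum of $f$ over the KKT points, and the kernel of a generic optimal moment matrix generates the ideal of the KKT minimizers.\footnote{Feasible points in the Zariski closure of the projected KKT variety have to be counted as KKT points there. For $f=z$ on the surface $(x^2+y^2)^2=xz$ there is no real KKT point, but this closure contains the origin. We use no result of \cite{AM}.} These kernels are studied further in \cite{BM}. Two questions remain.
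\begin{enumerate}
\item How large does an exact relaxation have to be?
\item Can it find the true infimum and minimizers of every problem?
\end{enumerate}

For the first question, Mai \cite{Mai} bounds the order of exactness through the effective Positivstellensatz of \cite{LPR}, which is a tower of five exponentials. Small orders are known for suitable systems with finitely many complex solutions \cite{Lau07,JL}. For the second, Mai and Magron \cite{MM} handle singular minimizers by recursive irreducible decomposition, assuming that the minimum is attained. The hierarchies of \cite{Sch,HP} allow an unattained infimum, with asymptotic convergence. Homogenization gives finite convergence under optimality conditions \cite{HNY}.

A natural benchmark for the size is the \emph{algebraic degree}. For generic data, $f$ has $\binom nk d^k(d-1)^{n-k}$ complex critical points on the zero set of $k$ of the constraints \cite{NR}. Summing over the active sets gives
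\begin{equation}\label{Delta}
\Delta=\sum_{k=0}^{n}\binom mk\binom nk d^k(d-1)^{n-k}\ \ge\ (d-1)^n\binom{n+m}{n}.
\end{equation}
For $d=2$ and fixed $m$, this number is polynomial in $n$. In that case, feasibility and approximate optimization have polynomial time algorithms \cite{Bar,GP,Bie}. However, a relaxation whose order grows linearly with $n$ already has exponential size. We know of no earlier relaxation of polynomial size that is always exact, even on the intersection of two ellipsoids (see \cite{BA} for this problem).

\medskip
\noindent\textbf{Contributions.}
We construct a relaxation whose coefficients are fixed polynomials in those of $f,g_1,\dots,g_m$. Writing it down needs no elimination and no sign test.
\begin{itemize}
\item Its value is $f^*$ for every problem, at the order $(d-2)n+d\min(m+1,n)$ in $x$. When $f^*$ is finite, an optimal sum of squares certificate exists (Theorem \ref{main}).
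\item Its size is $\Delta^{O(1)}$ (Theorem \ref{general}).
\item For quadratic problems, the order is at most $2m+2$ and the size is $(n+1)^{O(m)}$ (Theorem \ref{quadratic}). For this relaxation, that order is optimal up to a factor $4$ (Example \ref{cube}). Polynomial size extends to problems of any degree over a quadratic map (Theorem \ref{maps}).
\item It detects whether the infimum is attained. Its optimal linear forms come from measures on $S_{min}$ and determine $I_{min}$, whether or not the minimizers are KKT points (Theorem \ref{main}).
\end{itemize}

The construction uses one more variable $\eps$, which occurs in degree $\Delta^{O(1)}$. We do not bound the order of the undeformed hierarchy of \cite{AM}. The exponents are large and the SDP is degenerate, so we make no claim about running times. For a singular set $S_{min}$, we do not bound the size of a single SDP giving the ideal; we obtain it, in each degree, from a bounded sequence of SDPs (Theorem \ref{singular}).

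Several ingredients are borrowed. Perturbed gradient equations were used in \cite{HJ}, and were combined with semidefinite programming in \cite{JL}, where a fixed perturbation gives an approximation of $f^*$. Our deformation by diagonal forms follows \cite{JPT}. The degree of regularity of generic Jacobian systems, and its independence of $n$ for quadrics, are due to \cite{FSS}. Infinitesimals and Hermite forms are standard tools \cite{BPR}, and the local analysis of sums of squares is in the spirit of \cite{Lau07,Scheid}. The main new step is Theorem \ref{rep}, which turns a representation over $\R((\eps))$ into a real certificate of size $\Delta^{O(1)}$.

\medskip
\noindent\textbf{Content.}
Section 2 defines the relaxation. Section 3 studies the deformed critical points, and Section 4 represents the polynomials that are positive on them. The main theorem is proved in Section 5. Sections 6 and 7 give consequences and examples.

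\section{Degrees, deformation and relaxation}

\subsection{Degrees}
We give $x_i$ a positive integer weight $\omega_i$, such that $d=\omega_id_i$ with an integer $d_i\ge2$. From now on, degrees in $x$ are weighted, and $f,g_j$ have degree at most $d$ in this sense. The reader may take all $\omega_i=1$, since other weights are needed only in Section \ref{sec:maps}. Set $\omega=\max_i\omega_i$ and
\[
\sigma=\sum_{i=1}^n(d-2\omega_i)+d\min(m+1,n),
\]
so that $\sigma\ge d\ge2\omega$.

For a field $K\supset\R$, let $K[x]_t$ be the space of polynomials of degree at most $t$. Let $V_t$ be the span of the products of two elements of $\R[x]_t$. For unit weights, $V_t=\R[x]_{2t}$. We fix an order $t\ge\sigma$ and put
\[
Z=m+\dim\R[x]_{3t},\qquad N=Z^4.
\]
The monomials $x_i^k$ with $k\le6$ lie in $\R[x]_{3t}$, so $Z\ge m+6n+1\ge8$.

\subsection{Deformed Jacobian equations}
An \emph{active set} is a subset $J$ of $\{1,\dots,m+1\}$ with $|J|\le n$.

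\begin{defn}
Let $F$ and $G_j$ ($j\in J$) belong to $K[x]_d$. Their \emph{Jacobian system} $E$ consists of the $G_j$ and of the minors of size $|J|+1$ of the matrix with columns $\nabla F,\nabla G_j$ ($j\in J$). There is no such minor if $|J|=n$.

The \emph{nominal degree} of $G_j$ is $d$, and that of the minor with row set $I$ is $\sum_{i\in I}(d-\omega_i)$. We write $\langle E\rangle_T$ for the $K$-span of the products $x^\alpha h$, $h\in E$, of nominal degree at most $T$.
\end{defn}

Fix a finite nonempty set $A\subset\R^n$ of \emph{centers}. The choice $A=\{0\}$ is enough except for the recovery of infinitely many minimizers. Let $\eps,\delta$ be parameters, and let
\[
g_{m+1}=1-\eps\|x\|^2,\qquad \theta_j=\sum_{i=1}^n\frac{x_i^{d_i}}{i+j}\quad(0\le j\le m+1).
\]
Every square submatrix of the Cauchy matrix $(1/(i+j))$ is invertible. For $a\in A$, define
\[
F_a=f+\eps\|x-a\|^2+\delta^2\theta_0,\qquad G_j=g_j+\delta+\delta^2\theta_j\quad(1\le j\le m+1).
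\]
Let $E_{a,J}$ be the Jacobian system of $F_a$ and $(G_j)_{j\in J}$. The \emph{generators} are the elements of
\[
C=\{1,\ \eps-\eps^2,\ 1-\eps^2x_1^2,\dots,1-\eps^2x_n^2,\ G_1,\dots,G_{m+1}\}.
\]
For real $\eps,\delta>0$, let $W_{a,J}(\eps,\delta)$ be the set of real zeros of $E_{a,J}$ at which all the generators are nonnegative.

\subsection{The relaxation}
\begin{defn}
Substitute $\delta=\eps^N$. Let $\Qc_{a,J}\subset\R[\eps,\eps^{-1}][x]$ be the cone of the sums
\[
\sum_{c\in C}c\,s_c+\sum_{\alpha,h}\lambda_{\alpha,h}\,x^\alpha h
\]
where
\begin{itemize}
\item each $s_c$ is a sum of squares of linear combinations of the $\eps^kx^\alpha$ with $|k|\le Z^{13}$ and $\deg x^\alpha\le t$;
\item $h\in E_{a,J}$, the product $x^\alpha h$ has nominal degree at most $3t$, and $\lambda_{\alpha,h}$ is a linear combination of the $\eps^k$ with $|k|\le Z^{13}$.
\end{itemize}
We return to the variables $x$ by setting
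\begin{align*}
\Pc_t&=\{p\in V_t\mid \exists\kappa\in\R\text{ such that } p+\kappa\eps\in\Qc_{a,J}\text{ for all }a,J\},\\
\Lc_t&=\{\Lambda\in V_t^*\mid \Lambda(1)=1,\ \Lambda\ge0\text{ on }\Pc_t\}.
\end{align*}
The values of the relaxation are
\[
f_t^{sos}=\sup\{\gamma\in\R\mid f-\gamma\in\Pc_t\},\qquad f_t^\mu=\inf\{\Lambda(f)\mid\Lambda\in\Lc_t\},
\]
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.
\end{defn}

Since $\eps=\eps^2+(\eps-\eps^2)\in\Qc_{a,J}$, the scalar $\kappa$ can always be increased. For $s\le t$, the moment matrix $M^s_\Lambda$ is the bilinear form $(p,q)\mapsto\Lambda(pq)$ on $\R[x]_s$. By the \emph{size} of an SDP we mean the total number of its scalar variables, equations and matrix entries.

\begin{lem}\label{size}
Both $\Pc_t$ and $\Lc_t$ are linear images of feasible sets of explicit SDPs of size at most $\big(|A|\,Z\sum_{k\le n}\binom{m+1}k\big)^{O(1)}$, with an absolute exponent.
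\end{lem}
\begin{proof}
There are at most $Z$ generators, and each has a Gram matrix of dimension at most $3Z^{14}$. A product of $|J|+1$ distinct variables has degree at most $\sigma$, so $E_{a,J}$ contains at most $Z$ minors. Comparing coefficients gives the SDP for $\Pc_t$, with one block for each pair $(a,J)$.

Thus $\Pc_t=\pi(\Gamma)$, where $\pi$ is linear and the cone $\Gamma$ is defined by a linear matrix inequality. By Ramana's theorem \cite{Ram}, the dual of such a cone is the projection of the feasible set of an explicit SDP of polynomial size, built from the same coefficients. Finally, $\Lambda\ge0$ on $\Pc_t$ means that $\Lambda\circ\pi\in\Gamma^*$.
\end{proof}

\section{Deformed varieties of critical points}

\subsection{The Jacobian algebra}
We call a Jacobian system \emph{nondegenerate} if the homogeneous parts of its elements in their nominal degrees generate an ideal containing every monomial of degree greater than $\sigma$.

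\begin{lem}\label{diag}
The Jacobian system of $\theta_0$ and $(\theta_j)_{j\in J}$ is nondegenerate.
\end{lem}
\begin{proof}
Let $k=|J|$. The minors are nonzero multiples of the monomials $\prod_{i\in I}x_i^{d_i-1}$ with $|I|=k+1$. Let $x^\alpha$ have degree greater than $\sigma$, and let $I_\alpha=\{i\mid\alpha_i\ge d_i-1\}$. We show that $x^\alpha$ is in the ideal by descending induction on $|I_\alpha|$. This is clear if $|I_\alpha|>k$.

Suppose that $|I_\alpha|\le k$. Some $\alpha_i$ is at least $2d_i-1$, because otherwise
\[
\deg x^\alpha\le\sum_l\omega_l(d_l-2)+d|I_\alpha|\le\sigma.
\]
By the property of the Cauchy matrix, a linear combination of the $\theta_j$, $j\in J$, has the form $x_i^{d_i}-\sum_{l\notin I_\alpha}c_lx_l^{d_l}$. Hence $x^\alpha$ is congruent to a combination of the monomials $x^\alpha x_l^{d_l}/x_i^{d_i}$ with $l\notin I_\alpha$. They have the same degree as $x^\alpha$, and their index sets are $I_\alpha\cup\{l\}$.
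\end{proof}

\begin{lem}\label{CM}
If $E\subset K[x]$ is nondegenerate, then $K[x]=K[x]_\sigma+(E)$, and $(E)\cap K[x]_T=\langle E\rangle_T$ for every $T\ge0$.
\end{lem}
\begin{proof}
The first claim follows by induction on the degree. For the second, homogenize $F$ and the $G_j$ in degree $d$, with a variable $x_0$ of weight $1$. Let $\mathfrak d\subset K[x_0,x]$ be the ideal of the homogenized minors, and let $k=|J|$.

By nondegeneracy, the quotient of $K[x_0,x]/\mathfrak d$ by the $k+1$ forms $G_j^h$ ($j\in J$) and $x_0$ is finite dimensional. So $\mathfrak d$ has height at least $n-k$. For $k<n$, this is the largest possible height of a proper ideal of maximal minors of an $n\times(k+1)$ matrix, and such an ideal then has a Cohen--Macaulay quotient \cite[Theorem 18.18]{Eis}. For $k=n$ we have $\mathfrak d=0$. In both cases $K[x_0,x]/\mathfrak d$ is Cohen--Macaulay of dimension $k+1$. The $k+1$ forms are a homogeneous system of parameters, hence a regular sequence.

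Therefore $x_0$ is not a zero divisor modulo $\mathfrak a=\mathfrak d+(G_j^h\mid j\in J)$. If $q\in(E)\cap K[x]_T$ and $q^h$ is its homogenization in degree $T$, then some $x_0^lq^h$ lies in $\mathfrak a$. Thus $q^h\in\mathfrak a$, and we set $x_0=1$.
\end{proof}

A \emph{test polynomial} is an element of $\R[\eps,\delta][x]$ of degree at most $2t$ in $x$ and at most $2$ in each of $\eps$ and $\delta$. The generators are test polynomials.

\begin{prop}\label{basis}
Fix $a,J$ and let $E=E_{a,J}$. There are a set $B\ni1$ of monomials of degree at most $\sigma$, a square matrix $\Pi$ over $\R[\eps,\delta]$ with determinant $\Omega\ne0$, and a nonzero $\Omega'\in\R[\eps,\delta]$, with the following properties.
\begin{enumerate}
\item The columns of $\Pi$ are the coefficient vectors, in the monomial basis of $\R[x]_{3t}$, of the elements of $B$ and of some products $x^\alpha h$, $h\in E$, of nominal degree at most $3t$.
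\item If $(\eps,\delta)$ is specialized in a field $K\supset\R$ so that $\Omega\Omega'\neq0$, then $B$ is a basis of $K[x]/(E)$. In this basis, multiplication by a test polynomial $q$ has matrix $\Omega^{-1}M'_q$, for a fixed matrix $M'_q$ over $\R[\eps,\delta]$.
\item The polynomials $\Omega$ and $\Omega'$, and the entries of $M'_q$ and of the adjugate of $\Pi$, have degree at most $2Z$ in $\eps$ and at most $2nZ$ in $\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to test nondegeneracy in the degrees $\sigma+1,\dots,\sigma+\omega$. It is therefore the surjectivity of a matrix with at most $Z$ rows, whose entries are coefficients of elements of $E$. The polynomials $F_a/\delta^2$ and $G_j/\delta^2$ tend to $\theta_0$ and $\theta_j$ as $\delta\to\infty$. By Lemma \ref{diag}, this matrix has a nonzero minor $\Omega'$ involving all its rows.

Apply Lemma \ref{CM} over $K=\R(\eps,\delta)$. The case $T=0$ shows that $1\notin(E)$. So the quotient has a basis $B\ni1$ of monomials of degree at most $\sigma$, and
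\begin{equation}\label{direct}
K[x]_{3t}=\operatorname{span}B\oplus\langle E\rangle_{3t}.
\end{equation}
Choosing a basis of $\langle E\rangle_{3t}$ among the $x^\alpha h$ defines $\Pi$.

The dimension of $\langle E\rangle_{3t}$ cannot increase under specialization, so \eqref{direct} persists when $\Omega\ne0$. If also $\Omega'\ne0$, Lemma \ref{CM} shows that $B$ is still a basis of the quotient. For $b\in B$ we have $\deg(qb)\le3t$, so Cramer's rule gives $M'_q$.

Finally, the coefficients of the elements of $E$ have degree at most $2n$ in $\delta$. They have degree at most $2$ in $\eps$, since only $F_a$ and $G_{m+1}$ involve $\eps$. This gives (3).
\end{proof}

\subsection{From two parameters to one}
We say that a property holds \emph{for $\delta\ll\eps\ll1$} if, for every small enough $\eps>0$, it holds for all $\delta$ in some interval $(0,\delta_0(\eps))$.

\begin{prop}\label{transfer}
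Let $q$ be a test polynomial. The statement ``$q>0$ on $W_{a,J}(\eps,\delta)$'' has a constant truth value for $\delta\ll\eps\ll1$. It has the same truth value for $\delta=\eps^N$ and all small $\eps>0$. Moreover, $\Omega\Omega'$ does not vanish identically on $\delta=\eps^N$.
\end{prop}
\begin{proof}
Consider a nonzero polynomial $\sum c_{ij}\eps^i\delta^j$ of degree less than $N$ in $\eps$. Take its nonzero term with least $j$, and among these the one with least $i$. In both regimes, the polynomial has the sign of this $c_{ij}$. This applies to $\Omega\Omega'$. It remains to show that, where $\Omega\Omega'\ne0$, the statement depends only on the signs of finitely many such polynomials.

By Hermite's theorem \cite[Section 4.6]{BPR}, the sum of $\sgn u$ over the real zeros of $E_{a,J}$ is the signature of $H_u=(\Tr(ubb'))_{b,b'\in B}$, the trace being taken in the quotient algebra. The indicator function of $c\ge0$ is $1+(\sgn c-\sgn c^2)/2$. So the number of points of $W_{a,J}$ with $q\le0$ is a fixed linear combination of signatures of matrices $H_u$. Here $u$ is a product of $q$ and of the generators other than $1$, each with exponent $0$, $1$ or $2$.

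Each $ubb'$ is then a product of at most $2(n+m+4)\le2Z$ test polynomials. Hence the entries of $\Omega^{2Z}H_u$ are polynomials of degree at most $4Z^2$ in $\eps$. The coefficients of its characteristic polynomial have degree at most $4Z^3<N$ in $\eps$. Their signs determine the signature, by Descartes' rule.
\end{proof}

\subsection{Limits of critical points}
For $0<\eps<1$, let $S_\eps=\{x\in S\mid\eps\|x\|^2\le1\}$. Let $Y(\eps)$ be the set of limits of sequences $x_l\in\bigcup_{a,J}W_{a,J}(\eps,\delta_l)$ with $\delta_l\to0^+$.

\begin{lem}\label{limit}
Let $a\in A$, and let $U$ be a compact set that meets $S_\eps$. Suppose that all the minimizers of $f+\eps\|x-a\|^2$ on $S_\eps\cap U$ are interior to $U$. Then one of them belongs to $Y(\eps)$.
\end{lem}
\begin{proof}
On $U$ we have $G_j\ge g_j$ for small $\delta>0$. Also $G_j\to g_j$ and $F_a\to f+\eps\|x-a\|^2$ uniformly on $U$. So $F_a$ has a minimizer $x_\delta$ on $U\cap\{G_1\ge0,\dots,G_{m+1}\ge0\}$, and along some sequence $\delta\to0^+$ these points converge to one of the minimizers in the statement.

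That limit is interior to $U$ and satisfies $\eps^2x_i^2\le\eps<1$. Eventually, therefore, $x_\delta$ is interior to $U$ and all the generators are nonnegative at $x_\delta$. Let $J_0=\{j\mid G_j(x_\delta)=0\}$. By the Fritz John condition, $\nabla F_a$ and the $\nabla G_j$, $j\in J_0$, are linearly dependent at $x_\delta$. Take $J=J_0$ if $|J_0|\le n$, and any $n$-element subset of $J_0$ otherwise. Then $x_\delta\in W_{a,J}(\eps,\delta)$.
\end{proof}

\section{Representation of nonnegative polynomials}

In this section we fix $a,J$ and substitute $\delta=\eps^N$. Let $\K=\R((\eps))$ and $\Ac=\K[x]/(E_{a,J})$. By Propositions \ref{basis} and \ref{transfer}, $B$ is a basis of $\Ac$. The polynomials in Proposition \ref{basis}(3) now have degree at most $2Z+2nZN\le Z^6$ in $\eps$.

We first find a representation in $\Ac$, then bound its poles, and finally truncate it.

\begin{lem}\label{local}
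Let $q$ be a test polynomial that is positive on $W_{a,J}(\eps,\eps^N)$ for all small $\eps>0$. In each local factor of $\Ac$, one of the following holds, where $v$ is a unit and $c,c'$ are generators that are units:
\begin{enumerate}
\item $c'v^2=-c$, and hence $q=c\big(\frac{q/c+1}2\big)^2+c'\big(v\,\frac{q/c-1}2\big)^2$;
\item $q=cv^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The maximal ideal is nilpotent, so a unit is a square as soon as its residue is a square. The residue field is a finite extension of $\K$, hence isomorphic to $\C((z))$ or $\R((z))$. In the first case, (1) holds with $c=c'=1$.

The field $\R((z))$ has four square classes $\pm1,\pm z$, and two orderings, given by the sign of $z$. Consider an ordering in which all the generators are nonnegative. Since $\eps-\eps^2$ is a generator, $\eps$ is a positive infinitesimal. The hypothesis and the Tarski--Seidenberg principle then show that $q>0$ in this ordering.

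Suppose that (1) fails. After replacing $z$ by $-z$ if necessary, the generators with nonzero residue have their classes in $\{1,z\}$. The ordering with $z>0$ shows that $q$ is a unit of class $1$ or $z$. If no generator has class $z$, the other ordering shows that $q$ has class $1$. So $q$ has the class of a generator, which is (2).
\end{proof}

\begin{prop}\label{poles}
Under the same hypothesis,
\[
q=\sum_{c\in C}c\,(u_c^2+v_c^2)\quad\text{in }\Ac,
\]
where $u_c,v_c\in\operatorname{span}_\K B$ have coefficients of valuation at least $-Z^{12}$.
\end{prop}
\begin{proof}
Adding the identities of Lemma \ref{local} over the local factors gives $u_c$ and $v_c$. To bound them, extend the scalars to an algebraic closure $\overline\K$, with the valuation for which $\eps$ has value $1$. For $u\in\Ac\otimes\overline\K$, let $-\nu(u)$ be the least valuation of an entry of its multiplication matrix in the basis $B$. Then
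\[
\nu(u+v)\le\max(\nu(u),\nu(v)),\qquad\nu(uv)\le\nu(u)+\nu(v).
\]
Since $1\in B$, the coordinates of $u$ have valuation at least $-\nu(u)$.

\emph{Values at the zeros.} Let $h$ be a test polynomial. The valuation of $\Omega$ lies in $[0,Z^6]$, so $\nu(h)\le Z^6$. The eigenvalues of $M'_h$ are the numbers $\Omega h(\xi)$, where $\xi\in\overline\K^n$ runs over the zeros of $E_{a,J}$. They have nonnegative valuation. The product of the nonzero ones is, up to sign, a coefficient of the characteristic polynomial, hence a nonzero polynomial in $\eps$ of degree at most $Z^7$. Thus every nonzero $h(\xi)$ has valuation in $[-Z^6,Z^7]$. The same argument for $M'_h\otimes I-I\otimes M'_h$ shows that every nonzero $h(\xi)-h(\eta)$ has valuation in $[-Z^6,Z^8]$.

\emph{Idempotents.} Choose a real linear form $\ell$ that separates the zeros. Let $D_\eta$ be the multiplicity of the zero $\eta$, and let $D=\sum_\eta D_\eta\le Z$. The idempotent of the local factor at $\xi$ is
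\[
e_\xi=\prod_{\eta\ne\xi}(1-\tau_\eta^D)^{D_\eta},\qquad \tau_\eta=\frac{\ell-\ell(\xi)}{\ell(\eta)-\ell(\xi)}.
\]
Indeed, $\tau_\eta$ is nilpotent at $\xi$ and $1-\tau_\eta^D$ is nilpotent at $\eta$. From $\nu(\tau_\eta)\le2Z^8$ we get $\nu(e_\xi)\le2Z^{10}$.

\emph{Square roots.} If $h(\xi)\neq0$, the element
\[
h_\xi^{\pm1/2}=h(\xi)^{\pm1/2}\,e_\xi\sum_{i<D}\binom{\pm1/2}{i}\Big(\frac h{h(\xi)}-1\Big)^i
\]
is a square root of $h^{\pm1}$ in the local factor at $\xi$. It satisfies
\[
\nu(h_\xi^{\pm1/2})\le Z^7+2Z^{10}+2Z^8\le3Z^{10}.
\]

In a local factor, the square root of a unit is unique up to sign. By the formulas of Lemma \ref{local}, each of $u_ce_\xi$ and $v_ce_\xi$ is therefore a $\C$-linear combination of products of at most five factors of the form $e_\xi$, $qe_\xi$ or $h_\xi^{\pm1/2}$. Summing over $\xi$ gives $\nu(u_c),\nu(v_c)\le15Z^{10}\le Z^{12}$.
\end{proof}

The next lemma absorbs the truncation error.

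\begin{lem}\label{absorb}
If $x^\alpha,x^\beta$ have degree at most $t$ and $2Z+2\le k\le5Z^{12}$, then $\eps\pm\eps^kx^{\alpha+\beta}\in\Qc_{a,J}$.
\end{lem}
\begin{proof}
Counting the divisors of $x^\alpha$ and $x^\beta$ gives $\sum_i\alpha_i\le Z$ and $\sum_i\beta_i\le Z$. So $\eps^kx^{\alpha+\beta}=\eps^2\mu\mu'$, where $\mu,\mu'$ are monomials in $z_0=\eps$ and $z_i=\eps x_i$, of degree at most $t$ in $x$. We have
\[
2(1\pm\mu\mu')=(\mu\pm\mu')^2+(1-\mu^2)+(1-\mu'^2).
\]
By telescoping, $1-\mu^2$ is a sum of terms $\tilde\mu^2(1-z_i^2)$ with $\tilde\mu$ dividing $\mu$, and likewise for $\mu'$. For $i\ge1$, the factor $1-z_i^2$ is a generator, and $1-z_0^2=(1-\eps)^2+2(\eps-\eps^2)$. Hence $\eps^2(1\pm\mu\mu')\in\Qc_{a,J}$. Adding $\eps-\eps^2$ ends the proof.
\end{proof}

\begin{thm}\label{rep}
Let $p\in V_t$. If $p+\eps>0$ on every $W_{a,J}(\eps,\delta)$ for $\delta\ll\eps\ll1$, then $p\in\Pc_t$. In particular, $\Pc_t$ contains every $p\in V_t$ that is nonnegative on $S$.
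\end{thm}
\begin{proof}
Since $\kappa$ can be increased, we may treat each pair $(a,J)$ separately. By Proposition \ref{transfer}, we can apply Proposition \ref{poles} to $q=p+\eps$.

For $u\in\K[x]$, let $\bar u=\Omega\,[u/\Omega]$, where the bracket deletes the powers of $\eps$ above $2Z^{12}$. The coefficients of $\bar u$ are Laurent polynomials divisible by $\Omega$, and those of $u-\bar u$ have valuation greater than $2Z^{12}$. Put
\[
R=q-\sum_c c\,(u_c^2+v_c^2),\qquad R'=\bar q-\sum_c c\,(\bar u_c^2+\bar v_c^2).
\]
Both have degree at most $2t+d\le3t$ in $x$. The coefficients of $R'$ are Laurent polynomials divisible by $\Omega$, with exponents in $[-2Z^{12},4Z^{12}+3Z^6]$. Applying $\Pi^{-1}=\Omega^{-1}\operatorname{adj}\Pi$, we obtain
\[
R'=\rho+\sum_{\alpha,h}\lambda_{\alpha,h}\,x^\alpha h,\qquad\rho\in\operatorname{span}_\K B.
\]
Here the $\lambda_{\alpha,h}$ and the coefficients of $\rho$ are Laurent polynomials with exponents in $[-5Z^{12},5Z^{12}]$.

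Since $R$ vanishes in $\Ac$, the polynomial $\rho$ is also the $B$-component of $R'-R$. The coefficients of $R'-R$ have valuation greater than $Z^{12}$. So those of $\rho$ have valuation greater than $Z^{12}-Z^6\ge2Z+2$. We have reached the identity
\[
p+\eps=\sum_c c\,(\bar u_c^2+\bar v_c^2)+\sum_{\alpha,h}\lambda_{\alpha,h}\,x^\alpha h+(\rho+q-\bar q).
\]
The two sums belong to $\Qc_{a,J}$. The last term is a real linear combination of monomials covered by Lemma \ref{absorb}. Adding a large multiple of $\eps$ puts it in $\Qc_{a,J}$, which proves the first claim.

Now let $p\ge0$ on $S$, and fix $\eps\in(0,1)$. The sets $W_{a,J}(\eps,\delta)$ lie in the compact box $|x_i|\le1/\eps$, and all their cluster points as $\delta\to0^+$ lie in $S$. Hence $p+\eps>0$ on these sets for small $\delta$.
\end{proof}

\section{Exactness}

The cone $\Pc_t$ also contains polynomials that are negative somewhere on $S$. We first check that it still gives valid bounds for $f$ and keeps enough minimizers.

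\begin{prop}\label{sound}
\begin{enumerate}
\item If $f-\gamma\in\Pc_t$, then $\gamma\le f^*$.
\item Let $M$ be a connected component of $S_{min}$, and let $a\in A$. There is a point of $M$ nearest to $a$ whose evaluation belongs to $\Lc_t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p\in\Pc_t$. Evaluating its certificates shows that $p+(\kappa+1)\eps>0$ on each $W_{a,J}(\eps,\eps^N)$. By Proposition \ref{transfer},
\begin{equation}\label{onY}
p+(\kappa+1)\eps\ge0\quad\text{on }Y(\eps),\text{ for all small }\eps>0.
\end{equation}

(1) Let $x\in S$ and $a\in A$. For small $\eps$ we have $x\in S_\eps$. Apply Lemma \ref{limit} to a ball containing $S_\eps$ in its interior. This gives $y\in Y(\eps)$ with $f(y)\le f(x)+\eps\|x-a\|^2$. Using \eqref{onY} for $p=f-\gamma$ and letting $\eps\to0$, we get $\gamma\le f(x)$.

(2) Let $r$ be the distance from $a$ to $M$, and let $M_a$ be the compact set of nearest points. Choose a compact neighbourhood $U$ of $M_a$ that meets no other component of $S_{min}$. For small $\eps$ we have $S_\eps\cap U=S\cap U$. A minimizer $y$ of $f+\eps\|x-a\|^2$ on this set satisfies
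\[
f(y)+\eps\|y-a\|^2\le f^*+\eps r^2.
\]
Hence $\|y-a\|\le r$ and $f(y)\le f^*+\eps r^2$. As $\eps\to0$, these minimizers can only accumulate on $M_a$, so they are eventually interior to $U$. Lemma \ref{limit} gives points $y_\eps\in Y(\eps)$ with a cluster point $\xi\in M_a$. By \eqref{onY}, $p(\xi)\ge0$ for all $p\in\Pc_t$.
\end{proof}

From now on, $s=t-\omega$. Note that $2s\ge d$. The next proof is the truncated Riesz--Haviland argument of \cite{CF}.

\begin{lem}\label{measure}
On the elements of $V_t$ of degree at most $2s$, every $\Lambda\in\Lc_t$ agrees with a finitely supported probability measure on $S$.
\end{lem}
\begin{proof}
By Theorem \ref{rep} and the bipolar theorem, $\Lambda$ is a limit of nonnegative combinations of evaluations at points of $S$. By Carath\'eodory's theorem, a fixed number of points suffices. After passing to a subsequence, the weights converge, and each point converges in $S$ or tends to infinity.

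The integrals of $\Theta=\sum_{\deg x^\alpha\le t}x^{2\alpha}$ remain bounded. If $r=\max_i|x_i|^{1/\omega_i}\ge1$, then $\Theta(x)\ge r^{2s+2}$, while a polynomial of degree at most $2s$ is $O(r^{2s})$. So in these degrees the points tending to infinity contribute nothing to the limit.
\end{proof}

We call $\Lambda\in\Lc_t$ \emph{optimal} if $\Lambda(f)=f_t^{sos}$. We can now prove the main result.

\begin{thm}\label{main}
For every problem \eqref{problem}, every finite nonempty set of centers $A$ and every $t\ge\sigma$, the following hold.
\begin{enumerate}
\item $f_t^{sos}=f^*$ in $[-\infty,+\infty]$. If $f^*$ is finite, then $f-f^*\in\Pc_t$.
\item An optimal linear form exists if and only if $S_{min}\neq\emptyset$. In that case $f_t^\mu=f^*$, and every optimal form agrees in degree at most $2s$ with a finitely supported probability measure on $S_{min}$.
\item Let $\Lambda^*$ be an optimal form for which $M^s_{\Lambda^*}$ has maximal rank. Then
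\[
\ker M^s_{\Lambda^*}=I_{min}\cap\R[x]_s
\]
in each of the following cases:
\begin{enumerate}
\item $S_{min}$ is finite, and $A$ is arbitrary;
\item every connected component of $S_{min}$ is a smooth submanifold of $\R^n$ without boundary, and $A$ is almost any tuple of $\dim\R[x]_s$ points;
\item $S_{min}$ is arbitrary, and $A$ contains a long enough initial segment of a given dense sequence of $\R^n$.
\end{enumerate}
The kernel then generates $I_{min}$ as soon as this ideal is generated in degree at most $s$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For real $\gamma$, Theorem \ref{rep} and Proposition \ref{sound}(1) show that $f-\gamma\in\Pc_t$ exactly when $\gamma\le f^*$.

(2) By Lemma \ref{measure}, every $\Lambda\in\Lc_t$ satisfies $\Lambda(f)\ge f^*$, with equality only if its measure is supported on $S_{min}$. If $S_{min}\ne\emptyset$, Proposition \ref{sound}(2) provides an optimal form.

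(3) The inclusion $\supset$ follows from (2). For any optimal $\Lambda$, the form $(\Lambda+\Lambda^*)/2$ is optimal, and its moment matrix has kernel $\ker M^s_\Lambda\cap\ker M^s_{\Lambda^*}$. Maximality of the rank gives $\ker M^s_{\Lambda^*}\subset\ker M^s_\Lambda$. So the elements of $\ker M^s_{\Lambda^*}$ vanish on the set $X$ of the points given by Proposition \ref{sound}(2). It remains to show that a polynomial of $\R[x]_s$ that vanishes on $X$ vanishes on $S_{min}$.

In case (a), $X=S_{min}$.

In case (b), let $M$ be a component. It is a connected smooth semi-algebraic manifold, hence analytic. Almost every $a$ has a unique nearest point $\xi(a)\in M$, and $a-\xi(a)$ is normal to $M$. If $p$ does not vanish identically on $M$, its zero set in $M$ has dimension less than $\dim M$. The affine normal spaces at these zeros form a semi-algebraic set of dimension less than $n$. Thus $p(\xi(a))\ne0$ for almost every $a$. Now choose the centers one at a time. As long as some $p\in\R[x]_s$ vanishes at the points obtained so far but not on $M$, almost every new center lowers the dimension of the space of polynomials vanishing at these points. By Fubini's theorem, almost every tuple of $\dim\R[x]_s$ centers works for each of the finitely many components.

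In case (c), choose $\xi_1,\dots,\xi_l\in S_{min}$ whose evaluations on $\R[x]_s$ form a basis of the span of all evaluations at points of $S_{min}$. For some $\eta>0$, the same holds for any points $\xi_i'\in S_{min}$ with $\|\xi_i'-\xi_i\|<2\eta$. A long enough initial segment contains centers within $\eta$ of each $\xi_i$, and then $X$ contains such points $\xi_i'$.
\end{proof}

\begin{remark}
If $f^*$ is finite, $\kappa$ may also be fixed at any large enough value, like an exact penalty. The sum of squares program keeps the value $f^*$, and its ordinary dual, a moment relaxation for $f+\kappa\eps$, has the same value. Indeed, let $\gamma>f^*$. By Proposition \ref{transfer} and the proof of Proposition \ref{sound}(1), for all small $\eps$ some $W_{a,J}(\eps,\eps^N)$ contains a point where $f\le\gamma$. Evaluation at this point is feasible for the dual.
\end{remark}

\section{Consequences}

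In this section $A=\{0\}$ and $t=\sigma$. The weights are equal to $1$, except in Section \ref{sec:maps}.

\subsection{General case}
\begin{thm}\label{general}
Let $\Delta$ be the algebraic degree \eqref{Delta}. For every problem \eqref{problem}, the relaxation of order $(d-2)n+d\min(m+1,n)$ has size $\Delta^{O(1)}$, with an absolute exponent. It has the value $f_t^{sos}=f^*$, and it has an optimal linear form exactly when $f^*$ is attained.
\end{thm}
\begin{proof}
By Theorem \ref{main} and Lemma \ref{size}, it suffices to bound $Z$ and the number of active sets. The latter is at most $2\sum_{k\le n}\binom mk\le2\Delta$, and $m<\Delta$.

If $d=2$, then $3\sigma\le12m$. A monomial of degree at most $12m$ is a product of twelve monomials of degree at most $m$, so $\dim\R[x]_{3\sigma}\le\binom{n+m}n^{12}\le\Delta^{12}$.

If $d\ge3$, then $n+3\sigma\le(6d-5)n$, so
\[
\dim\R[x]_{3\sigma}\le\big(3(6d-5)\big)^n\le(d-1)^{6n}\le\Delta^6.\qedhere
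\]
\end{proof}

\subsection{Quadratic problems}
For $d=2$ we have $\sigma\le2m+2$ and $\Delta\le(2n+1)^m$. Theorems \ref{main} and \ref{general} give the following.

\begin{thm}\label{quadratic}
For arbitrary quadratic polynomials $f,g_1,\dots,g_m$ in $n$ variables, the relaxation has order at most $2m+2$ in $x$, size $(n+1)^{O(m)}$ and value $f_t^{sos}=f^*$. If the minimizer is unique, it equals $(\Lambda(x_1),\dots,\Lambda(x_n))$ for every optimal $\Lambda$.
\end{thm}

In particular, the two trust region problem has an exact relaxation of order at most $6$ and of size polynomial in $n$. As with all KKT relaxations, the constraints depend on $f$. The theorem does not describe the convex hull of $\{(x,xx^T)\mid x\in S\}$.

\subsection{Problems over a quadratic map}\label{sec:maps}
The following setting is that of \cite{GP}.

\begin{thm}\label{maps}
Fix $l$ and $m$. Let $Q:\R^n\to\R^l$ be a quadratic map, and let $f,g_1,\dots,g_m\in\R[w_1,\dots,w_l]$ have degree at most $d$. The problem
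\[
\inf\{f(Q(x))\mid g_j(Q(x))\ge0,\ 1\le j\le m\}
\]
has an exact relaxation of size polynomial in $n$ and $d$.
\end{thm}
\begin{proof}
We may assume that $d$ is even. Give weight $1$ to the $w_i$ and weight $d/2$ to the $x_i$, and write $w=Q(x)$ as $2l$ inequalities. All the data have weighted degree at most $d$, and $\sigma\le d(m+3l+1)$. There are at most $(3\sigma+1)^l(n+1)^{6(m+3l+1)}$ monomials of weighted degree at most $3\sigma$. Apply Lemma \ref{size} and Theorem \ref{main}.
\end{proof}

\subsection{Singular minimizer sets and real radicals}
Case (c) of Theorem \ref{main}(3) does not bound the number of centers. A bound and a stopping criterion come from alternating interpolation and verification, in the spirit of \cite{BHL}.

\begin{thm}\label{singular}
Let $k\ge1$ and suppose that $f^*$ is finite. Once $f^*$ has been computed, $I_{min}\cap\R[x]_k$ is obtained by solving at most $\binom{n+k}n$ successive SDP feasibility problems. Each has the size given by Theorem \ref{general} for $n+1$ variables, $m+2$ constraints and degree $\max(d,k+1)$.
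\end{thm}
\begin{proof}
We maintain spaces $U'\subset I_{min}\cap\R[x]_k\subset U$, starting from $U'=0$ and $U=\R[x]_k$. If $U'\ne U$, choose $p\in U\setminus U'$. With a new variable $z$, form the relaxation for the objective $0$ and the constraints
\[
g_j\ge0\ (1\le j\le m),\qquad f^*-f\ge0,\qquad zp-1\ge0.
\]
Its order $t$ is at least $k+1$. By Theorem \ref{main}(2) and Lemma \ref{measure}, its set $\Lc_t$ is empty exactly when these constraints are infeasible, that is, when $p\in I_{min}$. In that case, add $p$ to $U'$.

Otherwise, take any $\Lambda\in\Lc_t$. Its measure projects to minimizers at which $p\ne0$. So $U\cap\ker M^k_\Lambda$ contains $I_{min}\cap\R[x]_k$ but not $p$, and we replace $U$ by this space. Each step lowers $\dim U-\dim U'$.
\end{proof}

For $f=0$, this gives the vanishing ideal of $S$ up to any prescribed degree, and in particular truncated real radicals in any dimension.

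\section{Examples}

\begin{example}
The deformation cannot be omitted. Minimize $x_1^2$ subject to $g_1=x_1x_2-1\ge0$, so that $f^*=0$. The undeformed Jacobian ideals are $(x_1)$, modulo which $g_1=-1$, and $(g_1,x_1^2)=(1)$. The undeformed relaxation therefore has the value $+\infty$ at large orders.

On the other hand, $x_1^2+\eps\|x\|^2$ has the minimum $2\sqrt{\eps(1+\eps)}$ on $S$, and this tends to $0$. By Theorem \ref{main}, the relaxation of order $4$ returns $0$. It has no optimal linear form, which shows that the infimum is not attained.
\end{example}

\begin{example}\label{cube}
The order in Theorem \ref{quadratic} must grow linearly with $m$. Let $m$ be odd with $3\le m\le n$, let $A=\{0\}$, and take
\[
g_j=1-x_j^2\quad(1\le j\le m),\qquad f=(x_1+\dots+x_m)^2+\sum_{j=1}^mg_j.
\]
The objective is affine in each variable, so $f^*=1$.

For $J=\{1,\dots,m\}$ and small $\eps$, the set $W_{0,J}(\eps,\eps^N)$ contains the points $(\pm r_1,\dots,\pm r_m,0,\dots,0)$. Here the $r_j^2$ solve the linear system $G_j=0$, $j\in J$, and $r_j\to1$. The minors vanish at these points because the last $n-m$ rows of the Jacobian matrix do. Each generator is a nonnegative constant on these points.

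Suppose that squares of degree at most $t'$ in $x$, and of any degree in $\eps$, give the value $1$. On $\{\pm1\}^m$, the cone of sums of squares of polynomials of degree at most $t'$ is closed. Letting $\eps\to0$ and then $\gamma\to1$ shows that this cone contains $(x_1+\dots+x_m)^2-1$. By \cite{Gri,Lau03}, this forces $t'\ge(m+1)/2$.
\end{example}

\begin{example}
No fixed finite set of centers works for all problems in Theorem \ref{main}(3). Let $n=1$, $d=2$, $t\ge3$, $f=0$ and $g_1=(x-\alpha)(\beta-x)$, where $\alpha<\beta$ and $[\alpha,\beta]$ avoids $A$. For small $\eps$ we have $Y(\eps)\subset\{\alpha,\beta\}$. Theorem \ref{rep} then gives $-g_1^2\in\Pc_t$. So $g_1$ lies in the kernel of every optimal moment matrix, although $I_{min}=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} M. Abril Bucero and B. Mourrain, \emph{Exact relaxation for polynomial optimization on semi-algebraic sets}, arXiv:1307.6426.

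\bibitem{BM} L. Baldi and B. Mourrain, \emph{Exact moment representation in polynomial optimization}, arXiv:2012.14652.

\bibitem{Bar} A. Barvinok, \emph{Feasibility testing for systems of real quadratic equations}, Discrete Comput. Geom. 10 (1993).

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Bie} D. Bienstock, \emph{A note on polynomial solvability of the CDT problem}, SIAM J. Optim. 26 (2016).

\bibitem{BHL} D. Brake, J. Hauenstein and A. Liddell, \emph{Validating the completeness of the real solution set of a system of polynomial equations}, Proc. ISSAC 2016.

\bibitem{BA} S. Burer and K. Anstreicher, \emph{Second-order-cone constraints for extended trust-region subproblems}, SIAM J. Optim. 23 (2013).

\bibitem{CF} R. Curto and L. Fialkow, \emph{An analogue of the Riesz--Haviland theorem for the truncated moment problem}, J. Funct. Anal. 255 (2008).

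\bibitem{DNP} J. Demmel, J. Nie and V. Powers, \emph{Representations of positive polynomials on noncompact semialgebraic sets via KKT ideals}, J. Pure Appl. Algebra 209 (2007).

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{FSS} J.-C. Faug\`ere, M. Safey El Din and P.-J. Spaenlehauer, \emph{Critical points and Gr\"obner bases: the unmixed case}, Proc. ISSAC 2012.

\bibitem{Gri} D. Grigoriev, \emph{Complexity of Positivstellensatz proofs for the knapsack}, Comput. Complexity 10 (2001).

\bibitem{GP} D. Grigoriev and D. Pasechnik, \emph{Polynomial-time computing over quadratic maps I: sampling in real algebraic sets}, Comput. Complexity 14 (2005).

\bibitem{HP} H. V. H\`a and T. S. Pham, \emph{Global optimization of polynomials using the truncated tangency variety and sums of squares}, SIAM J. Optim. 19 (2008).

\bibitem{HJ} B. Hanzon and D. Jibetean, \emph{Global minimization of a multivariate polynomial using matrix methods}, J. Global Optim. 27 (2003).

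\bibitem{HNY} L. Huang, J. Nie and Y.-X. Yuan, \emph{Homogenization for polynomial optimization with unbounded sets}, arXiv:2112.15289.

\bibitem{JPT} G. Jeronimo, D. Perrucci and E. Tsigaridas, \emph{On the minimum of a polynomial function on a basic closed semialgebraic set and applications}, SIAM J. Optim. 23 (2013).

\bibitem{JL} D. Jibetean and M. Laurent, \emph{Semidefinite approximations for global unconstrained polynomial optimization}, SIAM J. Optim. 16 (2005).

\bibitem{Las} J. B. Lasserre, \emph{Global optimization with polynomials and the problem of moments}, SIAM J. Optim. 11 (2001).

\bibitem{Lau03} M. Laurent, \emph{Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope}, Math. Oper. Res. 28 (2003).

\bibitem{Lau07} M. Laurent, \emph{Semidefinite representations for finite varieties}, Math. Program. 109 (2007).

\bibitem{LPR} H. Lombardi, D. Perrucci and M.-F. Roy, \emph{An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem}, Mem. Amer. Math. Soc. 263 (2020).

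\bibitem{Mai} N. H. A. Mai, \emph{Complexity for exact polynomial optimization strengthened with Fritz John conditions}, arXiv:2205.11797.

\bibitem{MM} N. H. A. Mai and V. Magron, \emph{Sums of squares representations on singular loci}, arXiv:2303.05081.

\bibitem{Nie} J. Nie, \emph{An exact Jacobian SDP relaxation for polynomial optimization}, Math. Program. 137 (2013).

\bibitem{NDS} J. Nie, J. Demmel and B. Sturmfels, \emph{Minimizing polynomials via sum of squares over the gradient ideal}, Math. Program. 106 (2006).

\bibitem{NR} J. Nie and K. Ranestad, \emph{Algebraic degree of polynomial optimization}, SIAM J. Optim. 20 (2009).

\bibitem{Par} P. Parrilo, \emph{Semidefinite programming relaxations for semialgebraic problems}, Math. Program. 96 (2003).

\bibitem{Ram} M. Ramana, \emph{An exact duality theory for semidefinite programming and its complexity implications}, Math. Program. 77 (1997).

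\bibitem{Scheid} C. Scheiderer, \emph{Sums of squares on real algebraic curves}, Math. Z. 245 (2003).

\bibitem{Sch} M. Schweighofer, \emph{Global optimization of polynomials using gradient tentacles and sums of squares}, SIAM J. Optim. 17 (2006).

\end{thebibliography}

\end{document}
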